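# Routing in Gaussian relay networks: a short proof and the exact worst case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezzeldin, Sengupta and Fragouli proved that the best route in an $N$-relay Gaussian network achieves a fraction $1/(\lfloor N/2\rfloor+1)$ of the approximate capacity, up to an additive constant, and that this fraction is optimal. Their proof rests on a theorem about MIMO antenna selection. We give a self-contained proof in which the guarantee follows from one application of the AM–GM inequality to one cut. The argument also gives the exact worst case for every $N$ and every signal-to-noise ratio. We then determine the optimal fraction for every network topology, and give short proofs of the other two theorems of their paper.

## 1. Introduction

### Setting

Logarithms are to base 2. A Gaussian relay network has a source $S$, a destination $D$ and $N$ full-duplex relays. The link $i\to j$ has gain $h_{ij}\in\mathbb C$ and capacity $\log(1+|h_{ij}|^2)$. Absent links have gain zero.

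A *cut* is a set $\Omega$ of nodes with $S\in\Omega$ and $D\notin\Omega$. Its matrix $H_\Omega$ has a column for each $i\in\Omega$, a row for each $j\notin\Omega$, and entries $h_{ij}$. Its *value* is $\log\det(I+H_\Omega H_\Omega^*)$. The *approximate capacity* is

$$
\bar C=\min_\Omega\ \log\det(I+H_\Omega H_\Omega^*).
$$

It differs from the Shannon capacity by at most a constant depending only on $N$ [5]. We do not use this fact.

A *route* is a simple directed path from $S$ to $D$, and its capacity is the least capacity of its links. The best route therefore has capacity

$$
R=\log(1+\rho),\qquad\text{where}\qquad \rho=\max_{\text{routes }P}\ \min_{(i\to j)\in P}|h_{ij}|^2 .
$$

Throughout, we write

$$
m=\lfloor N/2\rfloor+1,\qquad M=\lceil N/2\rceil+1,
$$

so that $m+M=N+2$ is the number of nodes.

### Previous results

Nazaroglu, Özgür and Fragouli [2] showed that in a diamond network the best route achieves half the capacity, up to an additive constant. Ezzeldin, Sengupta and Fragouli treated layered networks in [3], and arbitrary networks in [1]. Their main theorem is the following.

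**Theorem A** ([1, Theorem 1]). *Every $N$-relay network satisfies*

$$
R\ \ge\ \frac{\bar C}{m}-2\log\frac{N+2}{2},
$$

*and there are $N$-relay networks with $R\le \bar C/m$.*

The proof in [1] starts from an identity for derivatives of characteristic polynomials. It derives two antenna-selection lemmas and combines them, in three cases, into a selection theorem that first appeared in [4]. That theorem is then applied to a cut. An alternative derivation of a similar selection bound, from an algorithm of Jiang et al., is given in [3, Section IV]. I know of no earlier proof of Theorem A that avoids antenna selection.

### What is new

The main contribution is the proof in Section 2. It establishes the following stronger statement.

**Theorem 1.**

**(a)** *Every $N$-relay network satisfies*

$$
\bar C\ \le\ m\log(1+M\rho). \tag{1}
$$

*In particular, $R\ge \bar C/m-\log M$.*

**(b)** *For every $N$ and every $t>0$, there is an $N$-relay network with $\rho=t$ and $\bar C=mR$. There is also one with $\rho=t$ and equality in (1).*

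Since $M\le mM\le\big(\frac{N+2}{2}\big)^2$, Theorem 1 contains both assertions of Theorem A.

The simplification comes from choosing the cut first. Every entry of its matrix is then small, so a trace bound controls the determinant and no antenna has to be selected. The polynomial identity, both selection lemmas and the case analysis all disappear.

The ingredients are classical. The cut comes from bottleneck duality [6] and is also used in [1, 2]. The trace bound is standard in MIMO theory [7, Section 7.1], and AM–GM also occurs inside the selection lemmas of [1]. Forcing a minimum cut by means of strong links is the device used in the examples of [1].

The intermediate estimates of [1] are stronger than the constant stated there, so part of the gain in the additive term is bookkeeping. To my knowledge, the exact bound (1), its sharpness, and the extension to every topology in Section 3 are new. Sections 3 and 4 are not needed for Theorem 1.

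## 2. Proof of Theorem 1

Write $\|H\|^2$ for the sum of the squared moduli of the entries of a matrix $H$. If $H$ has rank at most $r$, where $r\ge1$ is an integer, then

$$
1+\|H\|^2\ \le\ \det(I+HH^*)\ \le\ \Big(1+\frac{\|H\|^2}{r}\Big)^{r}. \tag{2}
$$

To see this, list the nonzero eigenvalues of $HH^*$, padded with zeros, as $\lambda_1,\dots,\lambda_r\ge0$. Their sum is $\operatorname{tr}HH^*=\|H\|^2$, and the determinant is $\prod_i(1+\lambda_i)$. Expanding the product gives the left inequality, and AM–GM gives the right one.

**Proof of (a).** Let $\Omega$ consist of $S$ and all nodes reachable from $S$ along links with $|h_{ij}|^2>\rho$. By the definition of $\rho$, we have $D\notin\Omega$. By the definition of $\Omega$, every entry of $H_\Omega$ has squared modulus at most $\rho$.

The two dimensions of $H_\Omega$ sum to $N+2$, so it has rank at most $m$ and at most $mM$ entries. By (2),

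$$
\bar C\ \le\ m\log\Big(1+\frac{mM\rho}{m}\Big)\ =\ m\log(1+M\rho)\ \le\ m\,(R+\log M). \qquad\blacksquare
$$

**Proof of (b).** Split the nodes into

$$
A=\{a_0=S,a_1,\dots,a_{m-1}\},\qquad B=\{b_0=D,b_1,\dots,b_{M-1}\}.
$$

Let $\zeta$ be a primitive $M$-th root of unity. Give the link $a_i\to b_j$ the gain $G_{ji}$, where $G$ is one of the two $M\times m$ matrices

$$
G_{ji}=\sqrt t\,\delta_{ij}\qquad\text{or}\qquad G_{ji}=\sqrt t\,\zeta^{ij}.
$$

These satisfy $G^*G=tI_m$ and $G^*G=MtI_m$, respectively. So the cut $A$ has value

$$
c=m\log(1+t)\qquad\text{or}\qquad c=m\log(1+Mt).
$$

Give capacity $c$ to the links $S\to a_i$ and $b_j\to D$ for $i,j\ge1$, and set all remaining gains to zero.

A cut other than $A$ omits some $a_i$ with $i\ge1$ or contains some $b_j$ with $j\ge1$. It is therefore crossed by a link of capacity $c$, and has value at least $c$ by the left inequality in (2). Hence $\bar C=c$.

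Every route uses a link from $A$ to $B$, so $\rho\le t$. The direct link $S\to D$ shows that $\rho=t$. The two choices of $G$ thus give the two required networks. $\blacksquare$

This completes the proof of Theorem 1, and hence of Theorem A.

### The exact worst case

By Theorem 1, among all $N$-relay networks with a given approximate capacity $\bar C$, the least possible value of $R$ is exactly

$$
\log\Big(1+\frac{2^{\bar C/m}-1}{M}\Big).
$$

The two extreme regimes give the best additive and multiplicative constants.

* **High SNR.** In the second example, $\bar C/m-R=\log\frac{1+Mt}{1+t}$, which tends to $\log M$ as $t\to\infty$. So the additive term $\log M$ is optimal for every $N$.
* **Low SNR.** Since $1+M\rho\le(1+\rho)^M$, inequality (1) also gives $R\ge\bar C/(mM)$, with no additive loss. The second example with $t\to0$ shows that the factor $mM$ is optimal.

## 3. Prescribed topologies

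Remark 1 of [1] observes that the fraction may improve when the topology is restricted. The same argument determines the optimal fraction for every topology.

Let $\Gamma$ be a directed graph on the nodes that contains an $S$–$D$ path. A *network on $\Gamma$* is one whose gains vanish outside the arcs of $\Gamma$. A *separator* is a set of arcs that meets every $S$–$D$ path of $\Gamma$. It is *minimal* if no proper subset is a separator. A *matching* is a set of arcs with pairwise disjoint endpoints.

Let $\nu$ be the largest size of a matching contained in a minimal separator. Let $\Delta$ be the largest in-degree or out-degree in $\Gamma$.

**Theorem 2.** *Every network on $\Gamma$ satisfies $\bar C\le\nu\log(1+\Delta\rho)$, and hence*

$$
R\ \ge\ \frac{\bar C}{\nu}-\log\Delta .
$$

*For every $s>0$, there is a network on $\Gamma$ with $R=s$ and $\bar C=\nu s$.*

We use Kőnig's theorem: in a bipartite graph, the largest size of a matching equals the least number of vertices that meet all edges [8, Theorem 2.1.1]. Matchings have been used before to describe high-SNR cut values, for example in [9].

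**Proof.** For a cut $\Omega$, let $\partial\Omega$ be the set of arcs of $\Gamma$ leaving $\Omega$. This set is a separator. Conversely, every minimal separator $F$ has this form. Indeed, if $\Omega$ is the set of nodes reachable from $S$ in $\Gamma-F$, then $\Omega$ is a cut and $\partial\Omega\subseteq F$, so minimality gives $\partial\Omega=F$.

*The bound.* The arcs with $|h_{ij}|^2\le\rho$ form a separator. Choose a minimal separator $\partial\Omega$ inside it. By Kőnig's theorem, some set of at most $\nu$ nodes meets all arcs of $\partial\Omega$.

Each of these nodes indexes one row or one column of $H_\Omega$. Together these rows and columns contain all nonzero entries, and each contains at most $\Delta$ of them. Thus $\operatorname{rank}H_\Omega\le\nu$ and $\|H_\Omega\|^2\le\nu\Delta\rho$. Now apply (2).

*The example.* Take a minimal separator $F$ containing a matching of size $\nu$. Give capacity $s$ to the arcs of the matching, capacity $0$ to the rest of $F$, and capacity $\nu s$ to all other arcs of $\Gamma$.

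A cut with $\partial\Omega\not\subseteq F$ has value at least $\nu s$, by (2). A cut with $\partial\Omega\subseteq F$ has $\partial\Omega=F$ by minimality, so its value is exactly $\nu s$. Such a cut exists, and hence $\bar C=\nu s$.

Every route in $\Gamma$ meets $F$, so $R\le s$. By minimality, each arc of the matching lies on a route in $\Gamma$ that avoids the rest of $F$, so $R=s$. $\blacksquare$

### Layered networks

Suppose layer $0$ is $\{S\}$, layer $L+1$ is $\{D\}$, and each of the layers $1,\dots,L$ has $n$ relays. Let $\Gamma$ consist of all arcs from each layer to the next. Let $T$ be the number of nodes in the even-numbered layers, so that

$$
T=\begin{cases}(Ln+2)/2,& L\text{ even},\\[2pt] \big((L-1)n+4\big)/2,& L\text{ odd}.\end{cases}
$$

**Corollary 3.** *Every such layered network satisfies $R\ge\bar C/T-\log n$. If $n\ge2$, there are such networks with $R=\bar C/T$ equal to any prescribed positive number.*

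This is [1, Theorem 2], with the additive term $2\log n$ halved. For $n=1$ the network is a line, and the tightness assertion of [1] holds only in the trivial case $\bar C=0$.

**Proof.** Here $\Delta=n$. Every arc has exactly one endpoint in an even layer, so $\nu\le T$. The bound follows from Theorem 2.

It remains to show that $\nu=T$ when $n\ge2$. Write $(\ell,i)$ for node $i$ of layer $\ell$, with $S=(0,1)$ and $D=(L+1,1)$. Let $\Omega$ consist of $S$, relay $1$ of each even relay layer, and relays $2,\dots,n$ of each odd relay layer.

Every relay layer meets both $\Omega$ and its complement. So each arc of $\partial\Omega$ lies on a route that stays inside $\Omega$ before that arc and outside $\Omega$ after it. Hence $\partial\Omega$ is a minimal separator. It contains the following arcs:

* $(\ell,1)\to(\ell+1,1)$, for even $\ell$ with $0\le\ell\le L$;
* $(\ell-1,i)\to(\ell,i)$, for even $\ell$ with $2\le\ell\le L$ and for $2\le i\le n$;
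* $(L,2)\to D$, if $L$ is odd.

These arcs form a matching that covers every node of the even layers, so $\nu=T$. $\blacksquare$

## 4. Antenna selection

The selection theorem of [1] is no longer needed for routing, but it too has a short proof. Write $C(H)=\log\det(I+HH^*)$.

**Theorem 4** ([1, Theorem 3], [4]). *Let $H$ be an $n_r\times n_t$ complex matrix, and let $1\le k_r\le n_r$ and $1\le k_t\le n_t$. Put $k=\min(k_r,k_t)$ and $q=\min(n_r,n_t)$. Then some $k_r\times k_t$ submatrix $G$ of $H$ satisfies*

$$
C(G)\ \ge\ \frac kq\,C(H)-\log\left(\binom{n_r}{k_r}\binom{n_t}{k_t}\right).
$$

*Moreover, there is a nonzero $H$ for which every such $G$ has $C(G)\le\frac kq\,C(H)$.*

The proof sums over all submatrices, as in the analysis of volume sampling [10]. Its last inequality also appears in [3].

**Proof.** For a matrix $X$, let $e_j(X)$ be the sum of the squared moduli of its $j\times j$ minors, with $e_0(X)=1$. By the Cauchy–Binet formula, $e_j(X)$ is the sum of the principal $j\times j$ minors of $XX^*$. It is therefore the $j$-th elementary symmetric function of the eigenvalues of $XX^*$. In particular, $\det(I+XX^*)=\sum_je_j(X)$.

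Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $HH^*$. At most $q$ of them are nonzero. Summing over all $k_r\times k_t$ submatrices $G$ gives

$$
\sum_G\det(I+GG^*)\ \ge\ \sum_{j=0}^k e_j(H)\ \ge\ \prod_{i=1}^k(1+\lambda_i)\ \ge\ \det(I+HH^*)^{k/q}.
$$

The first inequality holds because every minor of $H$ of order at most $k$ is a minor of some $G$. The second keeps only the monomials in $\lambda_1,\dots,\lambda_k$. The third holds because these are the $k$ largest eigenvalues. The sum on the left has $\binom{n_r}{k_r}\binom{n_t}{k_t}$ terms, so its largest term gives the bound.

For the last assertion, let $H$ have $q$ ones on its diagonal and zeros elsewhere. Then $C(H)=q$. Each $G$ contains at most $k$ ones, in distinct rows and columns, so $C(G)\le k$. $\blacksquare$
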